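\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{method}{Method}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cT}{\mathcal{T}}

\title{Comparing two distributions at every quantile,\\ in finite samples and without iid sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At which quantiles do two distributions differ? Goldman and Kaplan (2018) answer this with finite-sample control of the familywise error rate (FWER) when one distribution is known and sampling is iid. We remove both restrictions. Our confidence band covers the quantile difference at all $\tau\in(0,1)$ simultaneously, for every sample size and every pair of distributions. It allows clustering, pairing, sampling weights and heterogeneity, and requires only independent units of bounded total weight. Under regularity conditions, this guarantee is asymptotically free. On a central range of quantiles the band is as narrow as the usual sup-$t$ band, and its coverage tends to exactly $1-\alpha$. Far into the tails, its half-width is at most $\sqrt{2\ln\ln n}+o_p(1)$ standard errors. We derive the exact minimax power among all FWER-controlling procedures and show that the band attains it, apart from what is gained by rejecting at random. We also show that calibrating the Dirichlet procedure under equal distributions can drive its quantile FWER to one.
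\end{abstract}

\section{Introduction}

Many empirical questions concern two whole distributions. A reform may lower earnings at the bottom while raising them at the top, or two regions may differ only among the poor. The usual summary is the difference $\Delta(\tau)$ between the two $\tau$-quantiles, which in an experiment is the quantile treatment effect. One would like to report where $\Delta(\tau)$ is positive and where it is negative, with a guarantee on the whole report.

Goldman and Kaplan (2018), henceforth GK, treat this as multiple testing over a continuum. Their Dirichlet procedure has three attractive properties: it controls FWER in finite samples, it is not conservative, and it remains sensitive in the tails. For quantile hypotheses, however, they obtain these only when one distribution is known and sampling is iid. With two samples, they show that their procedure can exceed its level, and that subtracting two one-sample bands is valid but wasteful. They leave the two-sample quantile problem, sampling weights and clustering to future work. Applications typically have two unknown distributions, and often have weights or clusters too.

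This paper treats that general setting. First, we show that the failure noticed by GK can be complete in large samples: the FWER tends to one for a fixed pair of smooth, nearly identical distributions (Theorem~\ref{thm:fail}). Second, we give an explicit band for $\Delta(\cdot)$ on all of $(0,1)$ that is valid in finite samples, with no assumption on the distributions or on dependence within sampling units (Theorem~\ref{thm:valid}). Third, we show that at quantiles in $[\epsilon_n,1-\epsilon_n]$, $\epsilon_n\to0$, its half-width is at most $\sqrt{2\ln\ln(1/\epsilon_n)}+o_p(1)$ true standard errors (Theorem~\ref{thm:width}). The band estimates no density or design effect, and $\epsilon_n$ is not one of its inputs. Fourth, we prove a matching bound for every procedure that controls FWER (Theorem~\ref{thm:lower}). Fifth, we add a Bayesian bootstrap step that keeps finite-sample validity and makes the coverage asymptotically exact (Theorem~\ref{thm:exact}).

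The main obstacle is that the Dirichlet pivot disappears under weights or clustering. We replace it with a maximal inequality for products of empirical likelihood type. The inequality pays for unknown dependence inside a logarithm, so the width is governed by the true variance and not by the worst-case variance.

The results establish what is attainable, and the constants are not tuned. The explicit critical value is conservative at practical sample sizes, one universal constant in the bootstrap step is not evaluated, and we report no simulations. The width and power results need smoothness, a nondegenerate variance, and $n\min(\tau,1-\tau)\ge\ln n$. Coverage needs none of these.

In earlier work, Doksum and Sievers (1976) give exact bands for the shift function, which is indexed by the outcome value instead of $\tau$. Asymptotic methods include the empirical likelihood tubes of Einmahl and McKeague (1999), the cluster bootstrap of Hagemann (2017), the subtracted bands of Chernozhukov et al.\ (2020), and the clustered sequential intervals of Lu and Oh (2026). In finite samples, Chernozhukov et al.\ (2009) treat quantile regression with independent observations, and Howard and Ramdas (2022) treat the difference at one quantile with iid data. Both project a joint confidence set, as we do. Finite-sample bands for one weighted distribution function, or for the mean of a monotone process, appear in Waudby-Smith et al.\ (2024), Clerico et al.\ (2026) and Hultberg et al.\ (2026). The closest optimality results are those of D\"umbgen and Wellner (2023), who obtain the $\ln\ln(1/\tau)$ penalty for one iid sample. To our knowledge, no earlier band for $\Delta(\cdot)$ combines finite-sample validity over all quantiles with the optimal width.

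Several ingredients are borrowed. The products are those of empirical likelihood (Owen, 2001) and of testing by betting (Waudby-Smith and Ramdas, 2024), and mixing them over scales goes back to Robbins (1970). Bounding a supremum on short intervals by a change of measure follows Pickands (1969) and Siegmund and Yakir (2000). The lower bound uses the truncated second moment method (Ingster and Suslina, 2003). The last step combines the preliminary confidence set of Berger and Boos (1994) with a bootstrap comparison in the style of Chernozhukov et al.\ (2013). Its goal, finite-sample validity with no asymptotic loss, is that of Romano and Wolf (2000) for a bounded mean.

Section~\ref{sec:setup} gives the setup, and Section~\ref{sec:GK} analyzes the GK procedure. Section~\ref{sec:main} has the new methods, Section~\ref{sec:ext} has extensions, and the appendix has all proofs. Throughout, $|\cdot|$ is the Euclidean norm, vector inequalities are coordinatewise, $\Phi$ is the standard normal CDF, and $\bar\tau=\min(\tau,1-\tau)$. We abbreviate data generating process (DGP) and multiple testing procedure (MTP).

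\section{Setup}\label{sec:setup}

The data come in $n$ units. Unit $i$ contains finitely many weighted outcomes from population $X$, recorded as a measure $\xi_i^X$ that puts each weight at its outcome. The measure $\xi_i^Y$ does the same for population $Y$. Either may be zero. Their total masses are $W_i^X$ and $W_i^Y$.

\begin{assumption}\label{a:main}
The pairs $(\xi_i^X,\xi_i^Y)$, $i=1,\dots,n$, are independent, and $W_i^X+W_i^Y\le1$. Both $\mu_X=\sum_i\E W_i^X$ and $\mu_Y=\sum_i\E W_i^Y$ are positive.
\end{assumption}

The population objects are
\[
F_X(x)=\frac1{\mu_X}\sum_i\E\xi_i^X(-\infty,x],\qquad Q_X(\tau)=\inf\{x:F_X(x)\ge\tau\},
\]
their analogs for $Y$, and $\Delta(\tau)=Q_Y(\tau)-Q_X(\tau)$.

Two iid samples are the case where each unit is one observation of weight one. A unit may instead be a person seen in two periods, a village, or a survey cluster with unequal weights. Units need not be identically distributed, so stratification is allowed. So is a finite population with independent treatment assignment and inverse probability weights. Weights and cluster sizes may depend on outcomes, and outcomes may be discrete. Any known bound on a unit's total weight can be rescaled to one. Some bound is needed, since a rare unit of enormous weight could move every quantile without being seen, as in Bahadur and Savage (1956).

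\begin{definition}
An MTP has \emph{strong control of FWER} at level $\alpha\in(0,1)$ if, under every DGP satisfying Assumption~\ref{a:main}, the probability that it rejects at least one true hypothesis is at most $\alpha$.
\end{definition}

\noindent\textbf{Task 1.} Test $H_{0\tau}\colon\Delta(\tau)=0$, or its one-sided versions, for all $\tau\in(0,1)$ with strong control of FWER.

\noindent\textbf{Task 2.} Find a band such that $\Pr\bigl(\hat L(\tau)\le\Delta(\tau)\le\hat U(\tau)\text{ for all }\tau\in(0,1)\bigr)\ge1-\alpha$ under every such DGP.

\medskip
A solution of Task 2 solves Task 1: reject wherever the band excludes the null. It also guarantees the sign of every rejection.

\section{Calibration under equal distributions}\label{sec:GK}

Consider two iid samples of size $m$. At a point $r$, let $a$ and $b$ count the $X$ and $Y$ observations not exceeding $r$. Read as a quantile MTP (GK, Section 5.2), the two-sample Dirichlet procedure rejects $H_{0\tau}$ when the two CDF bands lie on opposite sides of $\tau$ at some $r$. That is,
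\begin{equation}\label{eq:GK}
\Pr(\Bin(m,\tau)\ge a)<\tilde\alpha\quad\text{and}\quad\Pr(\Bin(m,\tau)\le b)<\tilde\alpha,
\end{equation}
or the same with $a$ and $b$ exchanged. Here $\tilde\alpha$ is the largest level that gives FWER at most $\alpha$ when $F_X=F_Y$ is continuous.\footnote{GK subtract $0.0001$ from a simulated $\tilde\alpha$ to guard against simulation error. We study the exact calibration.}

GK ask how large the quantile FWER of this rule can be. There is no useful bound.

\begin{theorem}\label{thm:fail}
For every $\alpha,\delta\in(0,1)$, there are fixed distributions with smooth positive densities on $\R$ and $\sup|f_Y/f_X-1|\le\delta$ under which the quantile FWER of this rule tends to one as $m\to\infty$.
\end{theorem}

The calibration presumes that the CDFs have equal slopes wherever they meet. A crossing at unequal slopes has a higher error rate, and the example has about $\ln m$ nearly independent crossings. The theorem does not affect GK's results for CDF hypotheses.

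\section{Two-sample mixture approach}\label{sec:main}

\subsection{Basic method and FWER}

For candidate quantiles $(x,y)$, define the moment vector
\[
g_i(\tau,x,y)=\bigl(\xi_i^X(-\infty,x)-\tau W_i^X,\ \ \tau W_i^Y-\xi_i^Y(-\infty,y]\bigr)'.
\]
Its coordinates have absolute values summing to at most one. Positive coordinates are evidence that $x$ is too large or $y$ is too small.

To handle atoms, let $V$ be uniform on $(0,1)$ and put
\[
A_i(\tau)=\int\Pr\bigl(F_X(x-)+V[F_X(x)-F_X(x-)]\le\tau\bigr)\,\xi_i^X(dx).
\]
Define $B_i(\tau)$ likewise for $Y$, and let
\[
h_i(\tau)=\bigl(A_i(\tau)-\tau W_i^X,\ \tau W_i^Y-B_i(\tau)\bigr)',\qquad S(\tau)=\sum_ih_i(\tau).
\]
The randomized probability integral transform gives $\sum_i\E A_i(\tau)=\mu_X\tau$ and $\sum_i\E B_i(\tau)=\mu_Y\tau$. Hence $\E S(\tau)=0$. The following inequality replaces the Dirichlet distribution.

\begin{lemma}\label{lem:max}
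Under Assumption~\ref{a:main}, for any $\lambda\in\R^2$ with $|\lambda|\le1/4$ and any closed interval $I\subseteq[0,1]$ of length $\delta$,
\[
\E\sup_{\tau\in I}\prod_i\bigl(1+\lambda'h_i(\tau)\bigr)\le2\exp(20n|\lambda|^2\delta).
\]
\end{lemma}

The reciprocal of this product is $\E\exp(-\lambda'\sum_iE_ih_i)$, where the expectation is over iid standard exponential $E_i$. These are the unnormalized weights of Rubin's (1981) Bayesian bootstrap.

The best direction of $\lambda$ depends on the unknown densities, and its best length depends on the unknown variance. We therefore average over a measure $\pi$ on the nonnegative quadrant. The direction is $(1,0)$, $(0,1)$, or uniform on the quarter circle, each with probability $1/3$. Independently, $|\lambda|=e^v/(4\sqrt n)$, where $v\ge0$ has probability density
\[
p(v)=\frac1{(v+e)\ln^2(v+e)}.
\]
Mass with $|\lambda|>1/4$ is discarded.

\begin{method}\label{m:basic}
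Let $c=460/\alpha$ and
\[
T(\tau,x,y)=\int\frac{\prod_i\bigl(1+\lambda'g_i(\tau,x,y)\bigr)}{(1+n\bar\tau|\lambda|^2)^2}\,\pi(d\lambda).
\]
Set $\hat L(\tau)=\inf\{y-x:T(\tau,x,y)\le c\}$, with $\inf\emptyset=\infty$. Let $\hat U(\tau)$ be minus the value of $\hat L(\tau)$ obtained after exchanging $X$ and $Y$.
\end{method}

\begin{theorem}\label{thm:valid}
Under Assumption~\ref{a:main}, Method~\ref{m:basic} solves Tasks 1 and 2 for every $n$.
\end{theorem}

\subsection{Power and optimality}

Now let the DGP and $\tau=\tau_n$ vary with $n$. Fix any $\epsilon_n\to0$ with $n\epsilon_n\ge\ln n$, and write
\[
z=\sqrt{2\ln\ln(1/\epsilon_n)},\qquad N=n\bar\tau.
\]

\begin{definition}
A sequence of DGPs with continuous $F_X$ and $F_Y$, together with $\tau_n\in[\epsilon_n,1-\epsilon_n]$, is \emph{regular} if there are vectors $d=(d_1,d_2)'>0$, depending on $n$, with the following properties.
\begin{itemize}
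\item[(R1)] For each $C$, uniformly over $|t|\le Cz\sqrt N$,
\[
\mu_X\bigl[F_X(Q_X(\tau)+d_1t)-\tau\bigr]=t+o(\sqrt N),
\]
and likewise for $Y$ with $d_2$.
\item[(R2)] With $\psi_i=d'h_i(\tau)$ and $s^2=\sum_i\E\psi_i^2$, we have $\liminf s^2/(N|d|^2)>0$ and $\sum_i(\E\psi_i)^2=o(s^2)$.
\end{itemize}
\end{definition}

Condition (R1) is local linearity. It holds with $d_1=1/[\mu_Xf_X(Q_X(\tau))]$ if $\mu_X\asymp n$ and $F_X(1-F_X)|f_X'|/f_X^2$ is bounded, the condition of Cs\"org\H{o} and R\'ev\'esz (1978). Normal, lognormal, $t$ and Pareto distributions qualify. Condition (R2) says that the variance is not degenerate and that unit means are negligible. It holds, for example, with two iid samples of comparable sizes.

The variable $\tilde\Delta=\Delta(\tau)+\sum_i\psi_i$ is the usual linear approximation to the difference of weighted sample quantiles. Its standard error is asymptotically $s$, which includes the densities and the design effect.

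\begin{theorem}\label{thm:width}
Along any regular sequence, $(\tilde\Delta-\Delta(\tau))/s\Rightarrow\mathrm N(0,1)$, and Method~\ref{m:basic} satisfies
\[
\hat L(\tau)\ge\tilde\Delta-(z+o_p(1))s,\qquad\hat U(\tau)\le\tilde\Delta+(z+o_p(1))s.
\]
In particular, if $\Delta(\tau)/s=z+\nu+o(1)$ for some $\nu\in\R$, then $\liminf\Pr(\hat L(\tau)>0)\ge\Phi(\nu)$. The same holds if $c$ grows with $\ln c=o(z)$.
\end{theorem}

With $\epsilon_n=n^{-1}\ln n$, the theorem gives the common critical value $\sqrt{2\ln\ln n}$ at all these quantiles, which is even sensitivity in the sense of GK. Since $\epsilon_n$ may also tend to zero arbitrarily slowly, the width at a fixed $\tau$ is $O_p(s)$.

For comparison, take independent samples whose quantiles have standard errors $s_X$ and $s_Y$. Subtracting two one-sample bands with critical value $z$ gives half-width $z(s_X+s_Y)$, against $z(s_X^2+s_Y^2)^{1/2}$ here. When $s_X=s_Y$, the improvement is worth a doubling of the sample.

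The next bound applies to all MTPs, including those that know the null DGP exactly.

\begin{theorem}\label{thm:lower}
Let $P_n$ be DGPs with $F_X=F_Y$ continuous and $\E h_i(\tau)=0$ for all $i$ and $\tau$. Suppose (R1) and (R2) hold uniformly over $\tau\in[\epsilon_n,1/2]$. Fix $\nu\in\R$ and any sequence of MTPs with FWER at most $\alpha$ under $P_n$. Then there is a regular sequence with $\Delta(\tau_n)/s=z+\nu+o(1)$ along which
\[
\limsup\Pr(\text{reject }H_{0\tau_n})\le\Phi(\nu)+\alpha[1-\Phi(\nu)].
\]
It is obtained from $P_n$ by multiplying the law of each unit by a density that tends to one uniformly.
\end{theorem}

The bound is attained. Reject everything with probability $\alpha-1/z$, and otherwise run Method~\ref{m:basic} at level $1/z$. By Theorems~\ref{thm:valid} and~\ref{thm:width}, this MTP has strong control of FWER and achieves the right-hand side along every regular sequence with $\Delta(\tau_n)/s=z+\nu+o(1)$. The right-hand side is therefore the exact minimax power, and Method~\ref{m:basic} gives up only the random rejection. This holds for every $\epsilon_n$ at once.

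\subsection{Procedure to improve power}

On a fixed range $\cT=[\epsilon,1-\epsilon]$, the benchmark is the sup-$t$ band, which has a bounded critical value. To match it, we use Method~\ref{m:basic} at a small level to localize the two quantiles and then add one linear restriction.

Let $k=2\lceil\ln^8n\rceil$, let $\mathcal G$ be the set of multiples of $1/k$ in $\cT$, and let $[\tau]$ be the point of $\mathcal G$ nearest to $\tau$. Define $\hat h_i$ like $h_i$, with the weighted empirical CDFs in place of $F_X$ and $F_Y$. If a population has no observations, the corresponding coordinate is zero. Let $C_0$ be the universal constant in Lemma~\ref{lem:boot} of the appendix.

\begin{method}\label{m:boot}
Let $\alpha_p=\alpha/\ln\ln n$ and $\beta=\alpha-\alpha_p-C_0n^{-1/5}$. If $n<16$ or $\beta\le0$, use Method~\ref{m:basic}. Otherwise:
\begin{enumerate}
\item From the first $\lfloor n^{1/3}\rfloor$ units only, compute estimates $\hat w(\tau)\ge0$ of $d(\tau)/s(\tau)$ for $\tau\in\mathcal G$. Truncate them so that $|\hat w(\tau)|\le n^{-1/2}\ln n$.
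\item Let $\hat c$ be the $(1-\beta)$-quantile, given the data, of $\max_{\tau\in\mathcal G}|\hat w(\tau)'\sum_iE_i\hat h_i(\tau)|$, with $E_i$ iid standard exponential.
\item Run Method~\ref{m:basic} with $c=460/\alpha_p$. For $\tau\in\cT$, restrict the infimum to $(x,y)$ that also satisfy
\begin{equation}\label{eq:strip}
\hat w([\tau])'\sum_ig_i(\tau,x,y)\le\hat c+1/\ln n.
\end{equation}
When $X$ and $Y$ are exchanged to obtain $\hat U$, exchange the coordinates of $\hat w$ too.
\end{enumerate}
\end{method}

\begin{theorem}\label{thm:exact}
(i) Under Assumption~\ref{a:main}, Method~\ref{m:boot} solves Tasks 1 and 2 for every $n$, however poor $\hat w$ may be.

(ii) Suppose the units are iid from a fixed law, and $F_X$ and $F_Y$ are continuous with positive Lipschitz densities on open intervals containing $Q_X(\cT)$ and $Q_Y(\cT)$. Let $d(\tau)=(1/[\mu_Xf_X(Q_X(\tau))],1/[\mu_Yf_Y(Q_Y(\tau))])'$. Suppose $s(\tau)>0$ on $\cT$ and
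\[
\sqrt n\sup_{\tau\in\cT}\bigl|\hat w([\tau])-d(\tau)/s(\tau)\bigr|=O_p(1/\ln n).
\]
Let $c_\alpha$ be the $(1-\alpha)$-quantile of the limit law of $\sup_\cT|\tilde\Delta-\Delta|/s$. Then, uniformly on $\cT$,
\[
\hat L\ge\tilde\Delta-(c_\alpha+o_p(1))s,\qquad\hat U\le\tilde\Delta+(c_\alpha+o_p(1))s,
\]
and the simultaneous coverage probability tends to exactly $1-\alpha$.
\end{theorem}

The requirement on $\hat w$ is mild, since kernel density estimates converge at a polynomial rate. Two iid samples with sizes in a fixed ratio can be bundled into iid units, so part (ii) covers them. Theorem~\ref{thm:width} also applies to Method~\ref{m:boot} with $\epsilon_n=n^{-1}\ln n$, because then $\ln(460/\alpha_p)=o(z)$. Thus one band is valid in finite samples, asymptotically exact, and optimally sensitive in the tails.

\section{Extensions}\label{sec:ext}

\subsection{Exact calibration for two iid samples}

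With two iid samples, write $X_i=Q_X(U_i)$ for uniform $U_i$, and similarly for $Y$. Then
\[
1\{X_i<Q_X(\tau)\}\le1\{U_i\le\tau\}\le1\{X_i\le Q_X(\tau)\}.
\]
So $\sup_\tau T(\tau,Q_X(\tau),Q_Y(\tau))$ and its exchanged version are bounded by their values for uniform data. One may replace $c$ by the $(1-\alpha)$-quantile of the larger of these two pivots, which can be tabulated. This quantile is at most $460/\alpha$, so Theorems~\ref{thm:valid} and~\ref{thm:width} still hold.

\subsection{Conditional quantiles}

Suppose cluster $i$ has outcomes $Y_{ij}=q(X_{ij},U_{ij})$, with $q$ strictly increasing in its second argument. Suppose each $U_{ij}$ is uniform given the cluster's instruments $Z_{ij}\in\R^p$, where $\sum_j|Z_{ij}|\le1$. The proofs of Lemma~\ref{lem:max} and of \eqref{eq:230} below apply unchanged to
\[
h_i(\tau)=\sum_jZ_{ij}\bigl(1\{Y_{ij}\le q(X_{ij},\tau)\}-\tau\bigr).
\]
For any probability measure $\pi$ on $\{|\lambda|\le1/4\}\subset\R^p$, the candidates for $q(\cdot,\tau)$ with $T\le230/\alpha$ therefore form a confidence set that is simultaneous in $\tau$. This extends the finite-sample inference of Chernozhukov et al.\ (2009) to arbitrary dependence within clusters.

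\section{Conclusion}

Finite-sample inference on where two distributions differ requires neither a known reference distribution nor iid sampling. In regular cases it also has no asymptotic cost, in the center or in the tails. Open problems include sharp constants in Lemma~\ref{lem:max}, optimality when the variance in (R2) degenerates, and dependence across units.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bahadur, R.~R., Savage, L.~J., 1956. The nonexistence of certain statistical procedures in nonparametric problems. Ann.\ Math.\ Statist.\ 27, 1115--1122.

Barbour, A.~D., Hall, P., 1984. On the rate of Poisson convergence. Math.\ Proc.\ Cambridge Philos.\ Soc.\ 95, 473--480.

Berger, R.~L., Boos, D.~D., 1994. P values maximized over a confidence set for the nuisance parameter. J.\ Amer.\ Statist.\ Assoc.\ 89, 1012--1016.

Chernozhukov, V., Chetverikov, D., Kato, K., 2013. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. Ann.\ Statist.\ 41, 2786--2819.

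Chernozhukov, V., Fern\'andez-Val, I., Melly, B., W\"uthrich, K., 2020. Generic inference on quantile and quantile effect functions for discrete outcomes. J.\ Amer.\ Statist.\ Assoc.\ 115, 123--137.

Chernozhukov, V., Hansen, C., Jansson, M., 2009. Finite sample inference for quantile regression models. J.\ Econometrics 152, 93--103.

Clerico, E., Flynn, H., Rebeschini, P., 2026. Uniform mean estimation for monotonic processes. Statist.\ Probab.\ Lett., 110558.

Cs\"org\H{o}, M., R\'ev\'esz, P., 1978. Strong approximations of the quantile process. Ann.\ Statist.\ 6, 882--894.

Doksum, K.~A., Sievers, G.~L., 1976. Plotting with confidence: graphical comparisons of two populations. Biometrika 63, 421--434.

D\"umbgen, L., Wellner, J.~A., 2023. A new approach to tests and confidence bands for distribution functions. Ann.\ Statist.\ 51, 260--289.

Einmahl, J.~H.~J., McKeague, I.~W., 1999. Confidence tubes for multiple quantile plots via empirical likelihood. Ann.\ Statist.\ 27, 1348--1367.

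Goldman, M., Kaplan, D.~M., 2018. Comparing distributions by multiple testing across quantiles or CDF values. J.\ Econometrics 206, 143--166. arXiv:1708.04658.

Hagemann, A., 2017. Cluster-robust bootstrap inference in quantile regression models. J.\ Amer.\ Statist.\ Assoc.\ 112, 446--456.

Howard, S.~R., Ramdas, A., 2022. Sequential estimation of quantiles with applications to A/B testing and best-arm identification. Bernoulli 28, 1704--1728.

Hultberg, B., Zachariah, D., Ribeiro, A.~H., 2026. Anytime valid confidence bands for distribution functions. arXiv:2610.36149.

Ingster, Yu.~I., Suslina, I.~A., 2003. Nonparametric Goodness-of-Fit Testing Under Gaussian Models. Springer.

Lu, D., Oh, E.~J., 2026. CAQ: clustered asymptotically anytime-valid quantile treatment effects for online experiments. arXiv:2610.30019.

Owen, A.~B., 2001. Empirical Likelihood. Chapman \& Hall/CRC.

Pickands, J., 1969. Upcrossing probabilities for stationary Gaussian processes. Trans.\ Amer.\ Math.\ Soc.\ 145, 51--73.

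Robbins, H., 1970. Statistical methods related to the law of the iterated logarithm. Ann.\ Math.\ Statist.\ 41, 1397--1409.

Romano, J.~P., Wolf, M., 2000. Finite sample nonparametric inference and large sample efficiency. Ann.\ Statist.\ 28, 756--778.

Rubin, D.~B., 1981. The Bayesian bootstrap. Ann.\ Statist.\ 9, 130--134.

Siegmund, D., Yakir, B., 2000. Tail probabilities for the null distribution of scanning statistics. Bernoulli 6, 191--213.

Waudby-Smith, I., Ramdas, A., 2024. Estimating means of bounded random variables by betting. J.\ R.\ Stat.\ Soc.\ B 86, 1--27.

Waudby-Smith, I., Wu, L., Ramdas, A., Karampatziakis, N., Mineiro, P., 2024. Anytime-valid off-policy inference for contextual bandits. ACM/IMS J.\ Data Sci.\ 1.

Zubkov, A.~M., Serov, A.~A., 2013. A complete proof of universal inequalities for the distribution function of the binomial law. Theory Probab.\ Appl.\ 57, 539--544.
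\endgroup

\appendix
\section{Mathematical proofs}

We write ``w.h.p.'' for ``with probability tending to one.''

\subsection{Proof of Theorem \ref{thm:fail}}

Let $\rho=1+\delta/2$ and $q=(1+\rho)^2/(1+\rho^2)<2$. Fix $1/2<\gamma_0<\gamma<\gamma_1<1/q$, and put $\ell=\ln\ln m$ and $\tilde\alpha_0=e^{-\gamma\ell}$. Rejections increase with $\tilde\alpha$. It therefore suffices to prove two claims at level $\tilde\alpha_0$. Under $F_X=F_Y$, w.h.p.\ nothing is rejected, so eventually $\tilde\alpha\ge\tilde\alpha_0$. Under our pair, w.h.p.\ a true hypothesis is rejected.

\emph{Step 1: equal distributions.} Let $K(p,\tau)=\int_\tau^p\frac{p-t}{t(1-t)}\,dt$ be the Bernoulli divergence. Zubkov and Serov (2013) prove that, for $1\le b<m$,
\[
\Pr(\Bin(m,\tau)\le b)\ge\Phi\bigl(\operatorname{sgn}(b-m\tau)\sqrt{2mK(b/m,\tau)}\bigr).
\]
The case $b=0$ follows from $e^{-x}\ge\Phi(-\sqrt{2x})$. Applied to both tails, this shows that for large $m$, \eqref{eq:GK} implies
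\[
b<m\tau<a,\qquad mK(a/m,\tau)\ge\gamma_0\ell,\qquad mK(b/m,\tau)\ge\gamma_0\ell.
\]
Also $(1-a/m)^m\le(1-\tau)^m<\tilde\alpha_0$, so $a\ge k_m$ for a deterministic sequence $k_m\to\infty$.

Put $k=a+b$ and $D_k=a-b$. By symmetry, it is enough to treat rejections in this direction with $k\le m$. Choose $\eta>0$ with $4\gamma_0(1-\eta)^3>2$, and let $p=k/(2m)$. If $D_k\le\eta k$, then $t(1-t)\ge(1-\eta)^2p(1-p)$ on $[b/m,a/m]$. One endpoint of that interval is within $D_k/(2m)$ of $\tau$, so the bounds on $K$ give
\begin{equation}\label{eq:LIL}
D_k^2\ge4\gamma_0(1-\eta)^2\,\ell\,k\,(1-p).
\end{equation}
A rejection thus requires some $k\in[k_m,m]$ with either $D_k>\eta k$ or \eqref{eq:LIL}.

The path $(D_k)_{k\le2m}$ is a simple random walk conditioned to end at zero. The law of its first $m$ steps has density at most $2^m\binom m{\lfloor m/2\rfloor}/\binom{2m}m=O(1)$ relative to the unconditioned walk, so we may work with the latter. W.h.p., the strong law excludes $D_k>\eta k$ for all $k\ge k_m$. The law of the iterated logarithm excludes \eqref{eq:LIL} for $k\le\eta m$, and Kolmogorov's inequality excludes it for $\eta m<k\le m$.

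\emph{Step 2: crossing distributions.} Let $F_X=\Phi$ and $F_Y=R\circ\Phi$, where
\[
R(t)=t+\frac\delta{4\pi}\,t\sin(2\pi\ln t).
\]
Then $|R'-1|\le\delta$ and $R''(t)=O(1/t)$. At every $\tau=e^{-l}$ with $l$ a positive integer, $R(\tau)=\tau$ and $R'(\tau)=\rho$, so $H_{0\tau}$ is true. Apply $\Phi$ to the data, which does not change the procedure.

Among these crossings choose $\tau_1<\dots<\tau_J$ in $[m^{-1/2},m^{-1/4}]$, with consecutive ratios at least $\ln^2m$ and $J\asymp\ln m/\ell$. Put
\[
N_j=m\tau_j,\quad\zeta=\sqrt{2\gamma_1\ell},\quad u=\frac{1-\rho}{1+\rho^2},\quad r_0=0,\quad r_j=\tau_j+\frac{u\zeta\sqrt{N_j}}m.
\]
Both $1-u$ and $1+\rho u$ are positive, and their squares sum to $q$. By Bernstein's inequality, for large $m$, $H_{0\tau_j}$ is rejected if the counts at $r_j$ satisfy $a\ge N_j+\zeta\sqrt{N_j}$ and $b\le N_j-\zeta\sqrt{N_j}$. Their means are $N_j+u\zeta\sqrt{N_j}$ and $N_j+\rho u\zeta\sqrt{N_j}+O(\zeta^2)$.

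By Chebyshev's inequality, with probability $1-O(J/\ln^2m)$, both counts in $(0,r_{j-1}]$ are within $\sqrt{N_j}$ of their means for every $j$. A false rejection then follows if, for some $j$, two things happen in $(r_{j-1},r_j]$:
\begin{itemize}
\item the $X$ count exceeds its mean by at least $[(1-u)\zeta+2]\sqrt{N_j}$;
\item the $Y$ count is below its mean by at least $[(1+\rho u)\zeta+2]\sqrt{N_j}$.
\end{itemize}
The total variation distance between $\Bin(m,p)$ and the Poisson law with mean $mp$ is at most $p$ (Barbour and Hall, 1984). At a total cost of $O(m^{-1/4})$, these $2J$ counts may therefore be taken as independent Poisson variables with their original means, which are $N_j(1+o(1))$. By Poisson moderate deviations, the $j$th event has probability $\exp\{-(1+o(1))q\zeta^2/2\}=(\ln m)^{-q\gamma_1+o(1)}$, uniformly in $j$. Since $q\gamma_1<1$, w.h.p.\ one of the $J$ independent events occurs. \qed

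\subsection{Proof of Lemma \ref{lem:max}}

We first prove an auxiliary bound.

\begin{lemma}\label{lem:sym}
Let $\gamma_i$ be independent right-continuous processes on $[a,b]$ with $\gamma_i(a)=0$ and total variations $v_i\le2/3$. Then
\[
\E\exp\sup_\tau\sum_i\bigl(\gamma_i(\tau)-\E\gamma_i(\tau)\bigr)\le2\exp\Bigl(\frac73\sum_i\E v_i^2\Bigr).
\]
\end{lemma}

\begin{proof}
By symmetrization, the left side is at most $\E\exp\sup_\tau2\sum_i\varepsilon_i\gamma_i(\tau)$, where the $\varepsilon_i$ are independent random signs. Given $\gamma_i$ with $v_i>0$, draw a point $\tau_i$ from $|d\gamma_i|/v_i$, and let $\sigma_i$ be the sign of $d\gamma_i$ there. Then $\gamma_i(\tau)=\E[v_i\sigma_i1\{\tau_i\le\tau\}\mid\gamma_i]$. Apply Jensen's inequality and absorb $\sigma_i$ into $\varepsilon_i$. This gives the bound $\E\exp\sup_\tau\sum_i2\varepsilon_iv_i1\{\tau_i\le\tau\}$.

Given all $(v_i,\tau_i)$, this supremum is at most the maximum of a walk with independent symmetric steps. By L\'evy's inequality, the bound is at most $2\prod_i\E\cosh(2v_i)$. Finally, $\cosh(2v)\le1+\frac73v^2$ for $0\le v\le2/3$.
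\end{proof}

Now write $I=[a,a+\delta]$, $\ell=|\lambda|$ and $f_i=\lambda'h_i$. Then $|f_i|\le\ell$ and $\sum_i\E f_i(\tau)=0$. The total variation of $f_i$ on $I$ is at most
\[
u_i=\ell\bigl[A_i(a+\delta)-A_i(a)+B_i(a+\delta)-B_i(a)+\delta(W_i^X+W_i^Y)\bigr].
\]
Since $\mu_X+\mu_Y\le n$,
\begin{equation}\label{eq:TV}
u_i\le2\ell,\qquad\sum_i\E u_i\le2n\ell\delta.
\end{equation}
Let $\gamma_i(\tau)=[f_i(\tau)-f_i(a)]/[1+f_i(a)]$. Its total variation is $v_i\le u_i/(1+f_i(a))\le2/3$, and
\[
\prod_i(1+f_i(\tau))\le\prod_i(1+f_i(a))\,\exp\sum_i\gamma_i(\tau).
\]
Put $m_i=\E f_i(a)$. Let $\tilde\E$ denote expectation after multiplying the law of unit $i$ by $(1+f_i(a))/(1+m_i)$. The units remain independent. Since $\prod_i(1+m_i)\le\exp\sum_im_i=1$, the quantity to be bounded is at most $\tilde\E\exp\sup_\tau\sum_i\gamma_i(\tau)$.

The numbers $\E[f_i(\tau)-f_i(a)]$ sum to zero, so
\[
\sum_i\tilde\E\gamma_i(\tau)=\sum_i\frac{\E[f_i(\tau)-f_i(a)]}{1+m_i}=-\sum_i\frac{m_i\E[f_i(\tau)-f_i(a)]}{1+m_i}\le\frac83n\ell^2\delta.
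\]
Also $\sum_i\tilde\E v_i^2\le\frac{16}9\sum_i\E u_i^2\le\frac{64}9n\ell^2\delta$. Apply Lemma~\ref{lem:sym} under $\tilde\E$, and note that $\frac83+\frac73\cdot\frac{64}9<20$. \qed

\subsection{Proof of Theorem \ref{thm:valid}}

The integrand defining $A_i(\tau)$ equals one for $x<Q_X(\tau)$. It equals zero for $x>Q_X(\tau)$, unless $F_X(x)=\tau$. Such exceptional $x$ lie in the $F_X$-null set $\{x:x>Q_X(F_X(x))\}$, which almost surely contains no observation. So almost surely, for all $\tau$,
\begin{equation}\label{eq:form}
A_i(\tau)=\xi_i^X(-\infty,Q_X(\tau))+p_\tau\,\xi_i^X\{Q_X(\tau)\},
\end{equation}
with $p_\tau\in[0,1]$ not depending on $i$. The same holds for $B_i$. Hence
\begin{equation}\label{eq:dom}
g_i(\tau,Q_X(\tau),Q_Y(\tau))\le h_i(\tau)\quad\text{for all }i\text{ and }\tau.
\end{equation}

Fix $\lambda$. Cut each half of $[0,1]$, starting from its outer end, into intervals of length $1/(20n|\lambda|^2)$, the last possibly shorter. Number them $j=0,1,\dots$. On interval $j$, we have $n\bar\tau|\lambda|^2\ge j/20$. By Lemma~\ref{lem:max},
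\begin{equation}\label{eq:230}
\E\sup_\tau\frac{\prod_i(1+\lambda'h_i(\tau))}{(1+n\bar\tau|\lambda|^2)^2}\le2\cdot2e\sum_{j\ge0}(1+j/20)^{-2}\le84e<230.
\end{equation}
Integrate over $\pi$, which has mass at most one and is supported on $\lambda\ge0$. By \eqref{eq:dom} and Markov's inequality, with probability at least $1-\alpha/2$ we have $T(\tau,Q_X(\tau),Q_Y(\tau))\le c$ for all $\tau$. On that event, $\hat L\le\Delta$ everywhere. Exchanging $X$ and $Y$ handles $\hat U$. \qed

\subsection{Proof of Theorem \ref{thm:width}}

We suppress $\tau$. Since $N\ge\ln n$ and $z^2\le2\ln\ln n$, every power of $z$ is $o(N)$. The absolute value of the first coordinate of $h_i$ is at most $A_i+\tau W_i^X$, and also at most $W_i^X-A_i+(1-\tau)W_i^X$. The second coordinate is similar. Hence
\begin{equation}\label{eq:2N}
\sum_i\E|h_i|^2\le\sum_i\E|h_i|\le2N.
\end{equation}
Thus $S=O_p(\sqrt N)$. Also $\kappa N|d|^2\le s^2\le2N|d|^2$ for some $\kappa\in(0,1]$ and all large $n$. Since $|\psi_i|\le|d|=o(s)$, asymptotic normality follows from (R2) and Lindeberg's theorem.

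\emph{Step 1: linearization.} For $t\in\R^2$, put $x=Q_X+d_1t_1$ and $y=Q_Y-d_2t_2$, so that $y-x=\Delta-d't$. Write $g_i(t)$ and $T(t)$ accordingly. Coordinate $j$ of $g_i(t)$ is a nondecreasing function of $t_j$ alone, $T(t)$ is nondecreasing in both coordinates, and $g_i(0)=h_i$ almost surely.

Let $R=2z\sqrt N$. Uniformly over $t\in[-R,R]^2$,
\begin{equation}\label{eq:lin}
\sum_ig_i(t)=S+t+o_p(\sqrt N),\qquad\sum_i|g_i(t)-h_i|^2=O_p(z\sqrt N).
\end{equation}
To see this, note that coordinate $j$ of $\sum_i(g_i(t)-h_i)$ is a sum of independent terms of one sign, each at most one in size. By (R1), its mean is $t_j+o(\sqrt N)$, so its variance is $O(z\sqrt N)$. On a grid of mesh $\eta\sqrt N$, the probability of any deviation above $\eta\sqrt N$ is $O(z^2\eta^{-3}N^{-1/2})\to0$. Monotonicity extends the bound between grid points. The second claim follows from monotonicity and Markov's inequality at $t_j=\pm R$.

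\emph{Step 2: any fixed direction is detected.} Fix $\eta>0$. Let $w\ge0$ be nonrandom, with $|w|\asymp N^{-1/2}$ and $\sum_i\E(w'h_i)^2\le1$. We claim that w.h.p.
\begin{equation}\label{eq:claim}
T(t)>c\quad\text{for all }t\in[-R,R]^2\text{ with }w'(S+t)\ge z+\eta.
\end{equation}
If $w$ lies on axis $j$, only $|t_j|\le R$ is required.

Let $\Lambda=\{\lambda\ge0:|\lambda-zw|\le z^{-1}N^{-1/2}\}$, intersected with the axis in the latter case. By Chebyshev's inequality, $\sum_i(w'h_i)^2\le1+O_p(N^{-1/2})$. Combine this with \eqref{eq:2N}, \eqref{eq:lin} and the triangle inequality. Uniformly over $\lambda\in\Lambda$ and the $t$ in \eqref{eq:claim},
\[
\sum_i\lambda'g_i(t)\ge z^2+\eta z-o_p(z),\qquad\Bigl(\sum_i(\lambda'g_i(t))^2\Bigr)^{1/2}\le z+O_p(1/z).
\]
Now use $\ln(1+u)\ge u-u^2/2-|u|^3$ for $|u|\le1/2$. The cubic terms sum to $O_p(z^3N^{-1/2})$, so
\[
\ln\prod_i(1+\lambda'g_i(t))\ge z^2/2+\eta z-o_p(z).
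\]
On $\Lambda$, we have $|\lambda|\to0$ and $v=\frac12\ln(1/\bar\tau)+\ln z+O(1)$. Since $\ln(1/\bar\tau)\le e^{z^2/2}$, eventually $v>0$ and $v+e\le e^{z^2/2}$. Hence $p(v)\ge z^{-4}e^{-z^2/2}$.

The set $\Lambda$ contains a rectangle in $v$ and angle whose sides have order $z^{-2}$. In the axis case it contains such an interval of $v$, in a direction of mass $1/3$. The denominator in $T$ is $O(z^4)$ on $\Lambda$. Therefore w.h.p.\ $T(t)$ is at least a constant times $z^{-12}e^{\eta z/2}$. This exceeds $c$, which proves \eqref{eq:claim}.

\emph{Step 3: projection.} Let $\sigma_j^2=\max(\sum_i\E h_{ij}^2,\kappa N)\le2N$. Apply \eqref{eq:claim} with $w$ equal to the $j$th unit vector divided by $\sigma_j$. At $t_j=R$, we have $(S_j+t_j)/\sigma_j\ge\sqrt2z-O_p(1)$, so $T>c$ there, and also beyond by monotonicity. For $t_j<-R$, w.h.p.\ $S_j+t_j<0$. Thus w.h.p.\ every $t\in\R^2$ with $T(t)\le c$ satisfies
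\[
t_j<R\quad\text{and}\quad S_j+t_j\le(z+\eta)\sigma_j,\qquad j=1,2.
\]

We show that w.h.p.\ every such $t$ also satisfies $d'(S+t)\le(z+\eta)s$. If $t\in[-R,R]^2$, this is \eqref{eq:claim} with $w=d/s$. Otherwise, say $t_1<-R$. Then w.h.p.\ $S_1+t_1\le-(z+\eta)\sqrt{2N}$. Minkowski's inequality and $s\ge d_2\sqrt{\kappa N}$ give $d_2\sigma_2\le s+d_1\sqrt{2N}$. Hence
\[
d'(S+t)\le(z+\eta)\bigl(d_2\sigma_2-d_1\sqrt{2N}\bigr)\le(z+\eta)s.
\]
It follows that $y-x=\Delta-d't\ge\tilde\Delta-(z+\eta)s$. Since $\eta$ is arbitrary, this proves the bound on $\hat L$. Exchanging $X$ and $Y$ changes the signs of $\Delta$ and $\psi_i$ and gives the bound on $\hat U$. The power statement follows from asymptotic normality. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Expectations without a subscript are under $P_n$, and all limits are uniform in the indices $j$ and $k$. Let $\theta=z+\nu$, and let $\tau_j=z^{-6j}$ for $1\le j\le J=\lfloor\ln(1/\epsilon_n)/(6\ln z)\rfloor$. Then $\tau_j\ge\epsilon_n$ and $\ln J=z^2/2-o(z)$.

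Put $\phi_{ij}=\psi_i(\tau_j)/s(\tau_j)$. These variables have mean zero and $\sum_i\E\phi_{ij}^2=1$. They are bounded by some $\bar\phi=O((\ln n)^{-1/2})$, and $\bar\phi$ times any power of $z$ tends to zero. For $k>j$, we have $|\phi_{ij}|\le(\kappa n\tau_j)^{-1/2}$, and \eqref{eq:2N} gives $\sum_i\E|\phi_{ik}|\le2(n\tau_k/\kappa)^{1/2}$. So
\begin{equation}\label{eq:cov}
\sum_i\E|\phi_{ij}\phi_{ik}|=O(z^{-3}).
\end{equation}
Let $P_{n,j}$ have density $M_j=\prod_i(1+\theta\phi_{ij})$ relative to $P_n$. It satisfies Assumption~\ref{a:main} and has continuous CDFs.

\emph{Step 1: the alternatives are regular.} Work at $\tau=\tau_j$, with $g_i(t)$ defined from $P_n$ as in the previous proof. Let $b=\theta\sum_i\E[\phi_{ij}h_i]$. Then $|b|\le\theta\sqrt{2N}$ and $d'b=\theta s$. For $|t|=O(z\sqrt N)$, (R1) gives $\sum_i\E|g_i(t)-h_i|=O(z\sqrt N)$. Hence
\[
\sum_i\E_{n,j}\,g_i(t)=t+b+o(\sqrt N)+O(z^2\bar\phi\sqrt N)=t+b+o(\sqrt N).
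\]
The left side is $(\mu_X[F_X(x)-\tau],\ \mu_Y[\tau-F_Y(y)])'$ computed under $P_{n,j}$. So the new quantiles correspond to some $t^*=-b+o(\sqrt N)$, and (R1) holds around them with the same $d$. The new quantile difference is $-d't^*=(\theta+o(1))s$.

The new scores are $\psi_i^*=d'g_i(t^*)$. They satisfy $\sum_i\E(\psi_i^*-\psi_i)^2=O(zN^{-1/2})s^2$, and each unit's density is $1+O(z\bar\phi)$. The new standard error is therefore $s(1+o(1/z))$. Moreover, $\sum_i|\E_{n,j}\psi_i^*|=O(zs)$ and $|\psi_i^*|=O(N^{-1/2}s)$, so $\sum_i(\E_{n,j}\psi_i^*)^2=o(s^2)$. Thus (R2) holds, and the standardized effect is $z+\nu+o(1)$.

\emph{Step 2: likelihood ratios.} For $j\ne k$, \eqref{eq:cov} gives
\[
\E M_jM_k=\prod_i(1+\theta^2\E\phi_{ij}\phi_{ik})\to1.
\]
Let $P_{n,jk}$ have density proportional to $M_jM_k$. It is a product law whose unit densities are $1+O(z\bar\phi)$. Under it, $Z_j=\sum_i\phi_{ij}$ has mean
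\[
\sum_i\frac{\theta\E\phi_{ij}^2+\theta\E\phi_{ij}\phi_{ik}+\theta^2\E\phi_{ij}^2\phi_{ik}}{1+\theta^2\E\phi_{ij}\phi_{ik}}=\theta+o(1),
\]
and the squares of the individual means sum to $O(z\bar\phi)$. The same holds for $Z_k$. With \eqref{eq:cov}, the covariance matrix of $(Z_j,Z_k)$ tends to the identity. By Lindeberg's theorem, $(Z_j-\theta,Z_k-\theta)$ converges to two independent standard normal variables.

Also $\sum_i\phi_{ij}^2=1+O_p(z\bar\phi)$, so $\ln M_j=\theta Z_j-\theta^2/2+o_p(1)$. The same calculations apply to $Z_j$ and $M_j$ under $P_{n,j}$. Let $\Omega_j=\{M_j\le J/z\}$. Since $[\ln(J/z)-\theta^2/2]/\theta\to-\nu$,
\[
P_{n,j}(\Omega_j)\to\Phi(-\nu),\qquad P_{n,jk}(\Omega_j\cap\Omega_k)\to\Phi(-\nu)^2.
\]

\emph{Step 3: conclusion.} Let $\bar M=J^{-1}\sum_jM_j1_{\Omega_j}$. By Step 2, $\E\bar M\to\Phi(-\nu)$ and $\E\bar M^2\le1/z+\Phi(-\nu)^2+o(1)$. Hence $\bar M\to\Phi(-\nu)$ in $L^2(P_n)$.

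Let $\varphi$ be the probability, given the data, that the MTP rejects anything. All hypotheses are true under $P_n$, so $\E\varphi\le\alpha$. Therefore
\[
\frac1J\sum_jP_{n,j}(\text{reject }H_{0\tau_j})\le\frac1J\sum_jP_{n,j}(\Omega_j^c)+\E[\bar M\varphi]\le\Phi(\nu)+\alpha\Phi(-\nu)+o(1).
\]
For each $n$, choose the $j$ with the smallest rejection probability. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{lemma}\label{lem:boot}
There is a universal constant $C_0$ with the following property. Under Assumption~\ref{a:main}, for every $n\ge16$ and $\beta\in(0,1)$, with $\hat w$ and $\hat c$ as in steps 1 and 2 of Method~\ref{m:boot},
\[
\Pr\Bigl(\sup_{\tau\in\cT}|\hat w([\tau])'S(\tau)|>\hat c+1/\ln n\Bigr)\le\beta+C_0n^{-1/5}.
\]
\end{lemma}

\begin{proof}
All implied constants are universal. By enlarging $C_0$, we may assume that $n$ exceeds any universal constant. Condition on the first $m=\lfloor n^{1/3}\rfloor$ units, which fixes $\hat w$. Let $S^\circ=\sum_{i>m}(h_i-\E h_i)$. Since $\sum_i\E h_i=0$, we have $|S-S^\circ|\le2m$.

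\emph{Oscillation.} Consider the closed cells between consecutive multiples of $1/k$ in $[0,1]$, for any $k\le n/9$. On each cell, apply Lemma~\ref{lem:sym} to the increments of $\pm\sqrt{k/n}$ times each coordinate of $h_i$. As in \eqref{eq:TV}, $v_i\le2/3$ and $\sum_i\E v_i^2\le4$. Markov's inequality gives, for $u>0$,
\begin{equation}\label{eq:osc}
\Pr\bigl(|S^\circ(\tau)-S^\circ(\tau')|>4u\sqrt n\text{ for some }\tau,\tau'\text{ in a common cell}\bigr)\le8k\,e^{10-u\sqrt k}.
\end{equation}
With our $k$ and $u=\ln^{-3}n$, the right side is $O(k/n)$. The points $\tau$ and $[\tau]$ share a cell. So outside this event, the supremum in the lemma is at most $D^\circ+O(\ln^{-2}n)$, where $D^\circ=\max_{\mathcal G}|\hat w'S^\circ|$.

\emph{Covariance.} Stack $h_i(\tau)$ over $\tau\in\mathcal G$ into a vector $\mathbf h_i$, and likewise for $\hat h_i$. Let
\[
\Sigma=\frac1n\sum_{i>m}\E\mathbf h_i\mathbf h_i',\qquad\hat\Sigma=\frac1n\sum_i\hat{\mathbf h}_i\hat{\mathbf h}_i'.
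\]
By \eqref{eq:form}, both $A_i(\tau)$ and its empirical version have the form $\xi_i^X(-\infty,x)+p\,\xi_i^X\{x\}$, with $(x,p)$ common to all $i$. Such expressions are monotone in the lexicographic order of $(x,p)$. So for each coordinate $j$, the differences $\hat h_{ij}(\tau)-h_{ij}(\tau)$ have one sign across $i$. Since $\sum_i\hat h_i(\tau)=0$,
\[
\sum_i|\hat h_{ij}(\tau)-h_{ij}(\tau)|=|S_j(\tau)|.
\]
Apply Chebyshev's inequality to $S^\circ(\tau)$ and to the entries of $n^{-1}\sum_{i>m}\mathbf h_i\mathbf h_i'$. With probability $1-O(k^2n^{-1/2})$, every entry of $\hat\Sigma-\Sigma$ is at most $n^{-1/4}$ in absolute value. Call this event $\Omega$.

\emph{Gaussian comparison.} Let $G\sim\mathrm N(0,n\Sigma)$ and $D=\max_{\mathcal G}|\hat w'G|$. Let $D^*$ be the bootstrap statistic and $\Pr^*$ its law given the data. Because $\sum_i\hat h_i=0$, the multipliers $E_i$ may be replaced by $E_i-1$.

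Put $\eta=\ln^{-2}n$. Take a fixed smooth nonincreasing $\chi$ equal to one on $(-\infty,0]$ and zero on $[1,\infty)$. The function
\[
(u_l)\mapsto\prod_l\chi\bigl((u_l-t)/\eta\bigr)\,\chi\bigl((-u_l-t)/\eta\bigr)
\]
lies between the indicators of $\{\max|u_l|\le t\}$ and $\{\max|u_l|\le t+\eta\}$. The absolute values of its partial derivatives of order $r\le3$ sum to $O((k/\eta)^r)$, a power of $\ln n$.

Lindeberg's replacement of the summands by Gaussian ones therefore changes its expectation by at most $n^{-1/2}$ times a power of $\ln n$. On $\Omega$, Gaussian interpolation between $\hat\Sigma$ and $\Sigma$ changes it by at most $n^{-1/4}$ times a power of $\ln n$. The covariance of the stacked $S^\circ$ is at most $n\Sigma$, so Anderson's inequality applies to its Gaussian version. For some deterministic $r_n=O(n^{-1/5})$ and all $t$, we obtain
\begin{equation}\label{eq:comp}
\begin{aligned}
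\Pr(D^\circ\le t+\eta)&\ge\Pr(D\le t)-r_n,\\
{\Pr}^*(D^*\le t)&\le\Pr(D\le t+\eta)+r_n\quad\text{on }\Omega.
\end{aligned}
\end{equation}
The second inequality also holds with $D$ and $D^*$ interchanged.

We may assume $\beta+r_n<1$. Let $t_0$ be the $(1-\beta-r_n)$-quantile of $D$. On $\Omega$, the second inequality at $t=\hat c$ gives $t_0\le\hat c+\eta$. The first gives $\Pr(D^\circ\le t_0+\eta)\ge1-\beta-2r_n$. Thus, with probability at least $1-\beta-O(n^{-1/5})$, the supremum in the lemma is at most $\hat c+O(\ln^{-2}n)\le\hat c+1/\ln n$.
\end{proof}

\emph{Part (i).} If Method~\ref{m:basic} is used, Theorem~\ref{thm:valid} applies. Otherwise, by the proof of that theorem, the true quantiles satisfy both restrictions on $T$ at all $\tau$ except with probability $\alpha_p$. By \eqref{eq:dom} and $\hat w\ge0$, the left side of \eqref{eq:strip} at the true quantiles is at most $\hat w([\tau])'S(\tau)$. After exchanging $X$ and $Y$, it is at most $-\hat w([\tau])'S(\tau)$. By Lemma~\ref{lem:boot}, the total error probability is at most $\alpha_p+\beta+C_0n^{-1/5}=\alpha$.

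\emph{Part (ii).} Here $\E h_i=0$. By the central limit theorem, and by \eqref{eq:osc} with $k$ fixed and large, $n^{-1/2}S$ converges weakly to a continuous Gaussian process. Put $w=d/s$, so that $w'S=(\tilde\Delta-\Delta)/s$. The limit law of $\sup_\cT|w'S|$ is that of the supremum norm of a nonzero continuous centered Gaussian process. Its CDF is therefore continuous and strictly increasing on $(0,\infty)$. Given the first $m$ units, the law of $D$ converges to the same limit in probability. Since $\beta\to\alpha$, the two-way bootstrap comparison in \eqref{eq:comp} gives $\hat c\to c_\alpha$ in probability.

Use the coordinates $t$ from the proof of Theorem~\ref{thm:width}, and let $R=\ln\ln n$. For any constant $K$, uniformly over $\tau\in\cT$ and $|t_j|\le KR\sqrt n$,
\begin{equation}\label{eq:lin2}
\sum_ig_{ij}(t)=S_j(\tau)+t_j+o_p(\sqrt n).
\end{equation}
Indeed, for $j=1$ and $\tau'=F_X(x)$, the left side equals $S_1(\tau'-)+(\tau'-\tau)\sum_iW_i^X$. The first term is $S_1(\tau)+o_p(\sqrt n)$ by \eqref{eq:osc}. The second is $t_1+O_p(R^2)$ because the density is Lipschitz. The case $j=2$ is analogous.

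At $t_j=R\sqrt n$, consider $\lambda$ on axis $j$ with $v\in[0,1]$, so that $1/4\le\sqrt n|\lambda|\le1$. From \eqref{eq:lin2} and $\ln(1+u)\ge u-u^2$, we get $T\ge\exp(R/4-O_p(1))$ uniformly on $\cT$. This exceeds $c=460R/\alpha$ w.h.p. By monotonicity, every $t$ allowed in the infimum has $t_1,t_2<R\sqrt n$.

The ratios $d_1/d_2$ and $d_2/d_1$ are bounded on $\cT$. Let $K$ exceed their supremum by one. If an allowed $t$ has some $t_j<-KR\sqrt n$, then $d't\le-d_jR\sqrt n$, so w.h.p.\ $d'(S+t)<0$. For all other allowed $t$, combine \eqref{eq:strip}, \eqref{eq:lin2} and $R\sqrt n\sup_\cT|\hat w([\tau])-w(\tau)|=o_p(1)$ to get $w'(S+t)\le c_\alpha+o_p(1)$. In both cases,
\[
y-x=\Delta-d't\ge\tilde\Delta-(c_\alpha+o_p(1))s
\]
uniformly on $\cT$. The bound on $\hat U$ is symmetric.

Finally, coverage implies $\sup_\cT|w'S|\le c_\alpha+o_p(1)$, an event whose probability tends to $1-\alpha$. Together with part (i), this shows that the coverage probability tends to $1-\alpha$. \qed

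\end{document}
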